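\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Doubly-intruded hexagons with elliptic weights]{Doubly-intruded hexagons with elliptic weights: a product formula and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Lai found a product formula for the volume generating function of the lozenge tilings of a hexagon from which two collinear ferns are removed. We extend it to the four-parameter elliptic weights of Borodin, Gorin and Rains. We then prove that no further extension of this shape exists: a nondegenerate weight on the lozenges of the lattice admits such a factorization if and only if it is, up to gauge, a limit of elliptic weights. We also obtain an elliptic product formula for hexagons with a third, central fern. Finally, we determine when the conjecture of Ciucu and Lai on the optimal lengths of the two ferns holds. It is true above an explicit critical height and false below it.
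\end{abstract}

\maketitle

\section{Introduction}

MacMahon's formula for boxed plane partitions \cite{Mac} counts the lozenge tilings of a hexagon, each weighted by $q$ to the volume of the corresponding stack of cubes. It has been extended in two directions: to regions with holes, and to more general weights.

In the first direction, Ciucu and Lai \cite{CL} removed two \emph{ferns} (chains of triangles of alternating orientations) that lie on one horizontal line and touch the boundary. Their main result \cite[Theorem 5.2]{CL} is a product formula for the volume generating function, in which the shapes of the ferns enter only through two dented semihexagons. Lai and Rohatgi \cite{LR} extended this feature to a ``shuffling theorem'', and Byun \cite{Byun} and Fulmek \cite{Ful} explained it by cutting the region along the axis of the ferns. Unweighted product formulas are known for a central triangle \cite{CEKZ}, a central fern \cite{Ciu}, and three collinear ferns \cite{Lai3}. The weighted results in this line, from Rosengren's work \cite{Ros} to the recent papers \cite{BL,Snow}, use cases of the weight $\mu q^x+\mu'q^{-x}$, where $x$ is the abscissa of a vertical lozenge. Lai \cite[Problem 4]{Prob} has asked for other weights that behave as well.

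In the second direction, Schlosser \cite{Sch} and Borodin, Gorin and Rains \cite{BGR} introduced a four-parameter family of elliptic weights, for which hexagons and dented semihexagons still have product formulas (see also \cite{Bet}).

In this paper we extend the theorem of Ciucu and Lai to all elliptic weights (Theorem \ref{main}), and deduce an elliptic formula for three ferns (Theorem \ref{three}). We then prove the converse (Theorem \ref{converse}): among all nondegenerate assignments of complex weights to the lozenges of the lattice, only the elliptic weights and their limits factor in this way. We also settle Conjecture 1 of \cite{CL} (Theorem \ref{slit}).

\section{Statement of the enumeration results}

Draw the triangular lattice with one family of lines horizontal. A \emph{position} is a horizontal unit segment. Each position is the short diagonal of one \emph{vertical} lozenge, and we call the other lozenges \emph{tilted}. Given weights on lozenges, $\M(R)$ is the sum over the tilings of $R$ of the product of the weights of the lozenges used.

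Let $I$ be an interval of positions on a horizontal line. For $X\subseteq I$, the \emph{dented semihexagon} $S^+(X)$ is the trapezoid with long base $I$ and $|X|$ rows above it, with the up-pointing unit triangles on $X$ removed. Its mirror image below $I$ is $S^-(X)$.

Let $U,V\subseteq I$ be disjoint, with $|U|=u$ and $|V|=d$. Put $G=I\setminus(U\cup V)$ and write $|G|=y+z$ with $y,z\ge0$. Take the hexagon with diagonal $I$ that has $u+y$ rows above $I$ and $d+y$ rows below it. Remove the up-pointing unit triangles on $U$ and the down-pointing ones on $V$, and call the result $D_y(U,V)$. We say that it is \emph{doubly-intruded} if $G$ is an interval. Then $A$ and $B$ denote the numbers of positions of $I$ to the left and to the right of $G$.

A run of $k$ equally oriented holes forces the tiling of a triangle of side $k$. So up to forced lozenges, the doubly-intruded regions are the $P$- and $Q$-regions of \cite{CL} (see Section 3 there).

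Give the midpoint of each position coordinates $(x,h)$. Here $x$ increases by $1$ from one position to the next on the right, and $h$ increases by $\frac32$ from one line to the next above. Both coordinates may be shifted by arbitrary complex constants. On a given line we identify a position with its abscissa, and $x<x'$ means that $x$ is to the left of $x'$.

Let $[x]$ be a nonzero constant times $e^{\gamma x^2}\sigma(x)$, where $\sigma$ is the Weierstrass function of a lattice $\Lambda$. Set
\[
\br{x,e}=[x+e][x-e],\qquad (x;e)_n=\prod_{k=0}^{n-1}\br{x,e+k},\qquad \Delta(X)=\prod_{\substack{x,x'\in X\\x<x'}}\br{x',x},
\]
\[
\Hf(n)=\prod_{k=1}^{n-1}[k]^{n-k},\qquad R_{i,j}(x)=\prod_{k=1}^i\prod_{l=1}^j\Big[x+k+l-1-\frac{i+j}2\Big].
\]
We write $R_{i,j}(x\pm x')$ for the product $R_{i,j}(x+x')R_{i,j}(x-x')$. The \emph{elliptic weight} of \cite{BGR} is $1$ on tilted lozenges and
\begin{equation}\label{wt}
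w(x,h)=\frac{[2x]}{\br{x,h-\hf}\br{x,h+\hf}}
\end{equation}
on vertical ones. Its four parameters are the two periods of $\Lambda$ and the two shifts. We take them generic; the identities below extend to other values by continuity.

\begin{thm}\label{main}
Let $D=D_y(U,V)$ be doubly-intruded, with axis at ordinate $h$. Let $a$ and $b$ be the abscissas of the midpoints of the parts of $I$ to the left and right of $G$ (an empty part is an endpoint of $I$), and let $c=h+\frac{u-d}2$. Then for the elliptic weight
\begin{align}
\M(D)={}&\M(S^+(U))\,\M(S^-(V))\;K\;\frac{R_{y,A+B+y}(a+b)}{R_{y,B+y}(a\pm c)\,R_{y,A+y}(b\pm c)}\notag\\
&\times\prod_{x\in U}\frac1{(x;h+u+\hf)_y}\prod_{x\in V}\frac1{(x;-h+d+\hf)_y},\label{maineq}
\end{align}
where
\[
K=\frac{\Hf(y)\Hf(z)\Hf(A+B+2y+z)\Hf(A+B+y)\Hf(A+y)\Hf(B+y)\Hf(u)\Hf(d)}{\Hf(y+z)\Hf(A+B+2y)\Hf(A+B+y+z)\Hf(A)\Hf(B)\Hf(u+y)\Hf(d+y)}.
\]
Moreover $\M(S^+(U))=Z_h(U)$ and $\M(S^-(V))=Z_{-h}(V)$, where for $|X|=n$
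\begin{equation}\label{Z}
Z_h(X)=\frac{\Delta(X)}{\Hf(n)\prod_{x\in X}(x;h+\frac32)_{n-1}}.
\end{equation}
\end{thm}

\begin{rmk}\label{special}
Degenerate $\Lambda$ so that $[x]=q^{x/2}-q^{-x/2}$, and let the shift of $x$ tend to infinity with $q^x\to0$. Then $w$ becomes proportional to $q^x$. This is the volume weight, since adding a cube moves one vertical lozenge horizontally by one unit. All factors of \eqref{maineq} after $K$ become monomials, and $Z_{\pm h}$ becomes a monomial times the function $s_q$ of \cite{CL}. Normalizing both sides to have constant term $1$ gives \cite[Theorem 5.2]{CL}.

If instead the shift of $h$ tends to infinity, we get the weight $\mu q^x+\mu'q^{-x}$, and the second line of \eqref{maineq} no longer depends on the choice of $U$.
\end{rmk}

Our second formula allows a hole in the center. Suppose that $I$ consists, from left to right, of blocks of lengths $A,N,C,N,A$, and that $G$ is the union of the two blocks of length $N$. The other three blocks carry arbitrary ferns. Put $x=0$ at the center of $I$, and $h=\frac{d-u}2$ on $I$.

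For generic $\lambda$, let $\theta_1(x)=\vartheta_1(\lambda x|\tau)/\vartheta_2(0|\tau)$ and $\theta_i(x)=\vartheta_i(\lambda x|\tau)/\vartheta_i(0|\tau)$ for $i=2,3,4$, where the $\vartheta_i$ are Jacobi's theta functions. Set
\[
\br{x,e}^\circ=\theta_3(x+e)\theta_4(x-e),\qquad \Delta^\circ(X)=\prod_{x<x'}\theta_1(x'-x)\theta_2(x'+x),
\]
and give vertical lozenges the weight
\[
w^\circ(x,h)=\frac{\theta_2(2x)}{\br{x,h-\hf}^\circ\br{x,h+\hf}^\circ}.
\]
Let $\{x\}=\theta_1(x)\theta_2(x)$ and $\{x\}^*=\theta_3(x)\theta_4(x)$. In the next theorem $\Hf$ is formed with $\theta_1(x)$ in place of $[x]$, while $\tilde\Hf$ and $\tilde R$ are formed with $\{x\}$, and $R^*$ with $\{x\}^*$.

\begin{thm}\label{three}
For this region and the weight $w^\circ$,
\[
\M(D_y(U,V))=\frac{\Delta^\circ(U)\Delta^\circ(V)\,\Theta_{1}\,\Theta_{-1}}{\displaystyle\Hf(u+y)\Hf(d+y)\prod_{x\in U}\prod_{k=1}^{u+y-1}\br{x,h+k+\hf}^\circ\prod_{x\in V}\prod_{k=1}^{d+y-1}\br{x,h-k-\hf}^\circ}.
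\]
Here, for $\eps=\pm1$, we put $\nu=(-1)^y\eps$, $j=\frac y2+\frac{\nu-\eps}4$, $m=N+\frac{A+C}2$, and
\begin{align*}
\Theta_\eps={}&\frac{\tilde\Hf(j)\tilde\Hf(A+j)}{\tilde\Hf(A)}\cdot\frac{\tilde R_{j,A+C+j}(m)\,\tilde R_{j,A+j+\eps}(m)}{\tilde R_{j,A+j}(j+\frac{A+C+\eps}2)}\\
&\times\frac{R^*_{j,A+j-\nu}(m)}{R^*_{j,A+C+3j+\eps-\nu}(m)\,R^*_{j,A+j}(j+\frac{A+C-\nu}2)\,R^*_{j,A+j}(j+\frac{A+\eps-\nu}2)},
\end{align*}
with $\Theta_\eps=1$ if $j=0$.
\end{thm}

As $\tau\to i\infty$, the weight $w^\circ$ tends to Rosengren's weight $\cos2\lambda x$, and it then tends to $1$ as $\lambda\to0$. So Theorem \ref{three} is an elliptic extension of the exactly centered cases of \cite{CEKZ,Ciu,Lai3,Ros}.

\section{Statement of the converse}

A \emph{weight} now means any assignment of nonzero complex numbers to all lozenges of the lattice. It is \emph{nondegenerate} if $\M(S^\pm(X))\ne0$ for all dented semihexagons. Positive weights and generic elliptic weights are nondegenerate. A \emph{gauge transformation} attaches a nonzero number to each unit triangle and multiplies the weight of each lozenge by the numbers on its two triangles.

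We say that a nondegenerate weight \emph{factors} if for all $I,u,d,y$ there is a nowhere vanishing function $g$ on $I$ such that, over the doubly-intruded regions with these data, the ratio
\begin{equation}\label{ratio}
\frac{\M(D_y(U,V))}{\M(S^+(U))\,\M(S^-(V))\prod_{x\in U}g(x)}
\end{equation}
depends only on $G$. A gauge transformation multiplies \eqref{ratio} by a number that depends only on $I,u,d,y$, so this property is gauge invariant. The formula of \cite[Theorem 3.1]{CL} has this form with $g=1$. Theorem \ref{main} has it with
\[
g(x)=\frac{(x;-h+d+\hf)_y}{(x;h+u+\hf)_y}.
\]

\begin{thm}\label{converse}
For a nondegenerate weight the following are equivalent.
\begin{enumerate}
\item[(a)] It factors.
\item[(b)] It factors for the regions with $y=1$ and $z=0$.
\item[(c)] It is a pointwise limit of weights that are gauge equivalent to elliptic weights.
\end{enumerate}
Furthermore, a positive weight factors with $g=1$ if and only if it is gauge equivalent to a weight equal to $1$ on tilted lozenges and to $\mu q^x+\mu'q^{-x}$ on vertical ones, where $x$ is real, $q>0$ and $\mu,\mu'\ge0$.
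\end{thm}

Section \ref{pre} collects the facts we need about semihexagons. The three theorems are proved in Sections \ref{pf1}, \ref{pf2} and \ref{pf3}. Section \ref{slits} treats the conjecture of Ciucu and Lai.

\section{Preliminaries}\label{pre}

Assume that tilted lozenges have weight $1$. Number the horizontal lines $\ell_k$ upward, and let $w_k(x)$ be the weight of the vertical lozenge at position $x$ of $\ell_k$. In every tiling of $D_y(U,V)$ exactly $y$ vertical lozenges cross the axis. Hence, as in \cite{CL,Byun,Ful}, if the axis is $\ell_0$ then
\begin{equation}\label{cut}
\M(D_y(U,V))=\sum_{S\subseteq G,\ |S|=y}\M(S^+(U\cup S))\,\M(S^-(V\cup S))\prod_{s\in S}w_0(s).
\end{equation}
Write $\delta f(x)=f(x+\hf)-f(x-\hf)$.

\begin{lem}\label{det}
Let $f^k_j$ be functions on $\ell_k$ with $f_0^k=1$ and $\delta f_j^k=w_{k+1}f_{j-1}^{k+1}$. For $X=\{x_1<\dots<x_n\}$ on $\ell_k$, we have $\M(S^+(X))=\det\big(f^k_{j-1}(x_i)\big)_{i,j=1}^n$.
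\end{lem}

\begin{proof}
The coverings of the bottom row of $S^+(X)$ correspond to the sets $X'$ on $\ell_{k+1}$ with $x_1<x_1'<x_2<\dots<x'_{n-1}<x_n$. Thus $\M(S^+(X))=\sum_{X'}\M(S^+(X'))\prod_i w_{k+1}(x_i')$. Subtracting from each row of the determinant the row before it shows that the determinant satisfies the same recurrence.
\end{proof}

The next formula goes back to \cite{Sch,BGR}, and the determinant in its proof is due to Warnaar \cite{War}. We include a proof to fix the normalization.

\begin{lem}\label{semi}
For the elliptic weight, and $X$ at ordinate $h$, we have $\M(S^\pm(X))=Z_{\pm h}(X)$.
\end{lem}

\begin{proof}
Since $w$ is even in $h$, it suffices to treat $S^+$. The product $\br{x,e}$ is a constant times $[x]^2[e]^2(\wp(e)-\wp(x))$. This gives the three-term relation
\[
\br{x,r}\br{x',e}-\br{x,e}\br{x',r}=\br{x,x'}\br{r,e}.
\]
Let $e=h+\frac32$, let $r$ be generic, and put $\varphi_j^{r,e}(x)=(x;r)_j/(x;e)_j$. For either choice of sign,
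\[
(x\pm\hf;r)_j=(x;r+\hf)_{j-1}\,\br{x\pm\tfrac j2,\,r+\tfrac{j-1}2}.
\]
So the three-term relation yields
\[
\delta\varphi_j^{r,e}(x)=[j][r-e][r+e+j-1]\;w(x,e)\;\varphi_{j-1}^{r+1/2,\,e+3/2}(x).
\]
Lemma \ref{det} therefore applies with $f_j=\varphi_j^{r,e}/\kappa_j$, where $\kappa_j=[1]\cdots[j]\prod_{k=0}^{j-1}\br{r+k,e+j-1}$.

For $j<n$, the function $(x;e)_{n-1}\varphi^{r,e}_j(x)$ is $[x]^{2n-2}$ times a polynomial in $\wp(x)$ of degree less than $n$. So the determinant of these $n$ functions on $X$ is a constant multiple of $\Delta(X)$. At $x_i=r+i-1$ the matrix is triangular, and we read off the constant:
\[
\prod_{0\le k\le l\le n-2}\br{r+k,e+l}=\frac{\kappa_1\cdots\kappa_{n-1}}{\Hf(n)}.\qedhere
\]
\end{proof}

The \emph{$n$-string centered at $c$} is the set $\{c+k-\frac{n+1}2:1\le k\le n\}$. Note that $R_{i,j}(a\pm c)=\prod\br{x,e}$, where $x$ runs over the $i$-string centered at $a$ and $e$ over the $j$-string centered at $c$. Comparing the multisets of arguments gives
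\begin{align}
R_{i,j}\big(k+\tfrac{i+j}2\big)&=\frac{\Hf(k)\Hf(k+i+j)}{\Hf(k+i)\Hf(k+j)},\label{R1}\\
R_{A+y,B+y}(x)&=R_{A,B}(x)R_{y,A+B+y}(x),\label{R2}\\
R_{A+y,j}\big(x+\eps\tfrac A2\big)&=R_{y,j}(x)R_{A,j}\big(x+\eps\tfrac{A+y}2\big)\qquad(\eps=\pm1),\label{R3}\\
R_{j,n}\big(x\pm\tfrac k2\big)&=R_{j,n+k}(x)R_{j,n-k}(x),\label{R4}
\end{align}
where $k\ge0$ is an integer and $R_{j,-n}=1/R_{j,n}$.

\section{Proof of Theorem \ref{main}}\label{pf1}

We may assume $y\ge1$. For any region $D_y(U,V)$, equation \eqref{cut} and Lemma \ref{semi} give $\M(D_y(U,V))=W\cdot\Sigma$, where
\begin{align}
W&=\frac{\Delta(U)\Delta(V)}{\Hf(u+y)\Hf(d+y)\prod_{x\in U}(x;h+\frac32)_{u+y-1}\prod_{x\in V}(x;-h+\frac32)_{d+y-1}},\label{W}\\
\Sigma&=\sum_{S\subseteq G,\ |S|=y}\Delta(S)^2\prod_{s\in S}\frac{[2s]\prod_{x\in U\cup V}\Delta(\{s,x\})}{\prod_{e\in\mathcal E}\br{s,e}},\label{Sig}
\end{align}
and $\mathcal E$ is the $(u+d+2y)$-string centered at $c=h+\frac{u-d}2$.

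The following evaluation is a case of Warnaar's multivariable elliptic summation \cite{War}, which was proved with lattice paths in \cite{Sch}. Here it follows from Lemma \ref{semi} alone.

\begin{lem}\label{sum}
If $G$ is an interval, then
\begin{equation}\label{sumeq}
\Sigma=\frac{\Hf(y)\Hf(B+y)}{\Hf(B)\,R_{y,B+y}(A+y+\frac B2)}\cdot\frac{R_{y,A+B+y}(b\pm a)}{R_{y,B+y}(a\pm c)\,R_{y,A+y}(b\pm c)}.
\end{equation}
\end{lem}

\begin{proof}
Once $I$, $G$ and $y$ are fixed, $\Sigma$ depends on $U,V,h$ only through $c$. So we may take $V=\emptyset$ and $h=c-\frac{A+B}2$. Then $U=P\cup P'$, where $P$ is the $A$-string centered at $a$ and $P'$ is the $B$-string centered at $b$.

The tiling is forced in the two triangles standing on $P$ and $P'$, which contribute $Z_h(P)Z_h(P')$. It is also forced, by tilted lozenges, in two parallelograms of height $y$ below them. What remains is a hexagon $\mathcal H$ with sides $z$, $A+y$, $B+y$. By \eqref{W},
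\[
\M(\mathcal H)=\Sigma\cdot\frac{\Hf(A)\Hf(B)}{\Hf(A+B+y)\Hf(y)}\cdot\frac{R_{A,B}(b\pm a)}{R_{A,B+y}\big(a\pm(c+\frac{A+y}2)\big)R_{B,A+y}\big(b\pm(c+\frac{B+y}2)\big)}.
\]
The base of $\mathcal H$ has ordinate $h'=h-\frac{3y}2$. On that line let $L$ be the $(A+y)$-string centered at $a$, and $L'$ the $(B+y)$-string centered at $b$. Removing the two forced triangles from $S^+(L\cup L')$ also leaves $\mathcal H$. Hence
\begin{align*}
\M(\mathcal H)&=\frac{Z_{h'}(L\cup L')}{Z_{h'}(L)Z_{h'}(L')}\\
&=\frac{\Hf(A+y)\Hf(B+y)}{\Hf(A+B+2y)}\cdot\frac{R_{A+y,B+y}(b\pm a)}{R_{A+y,B+y}\big(a\pm(c+\frac A2)\big)R_{B+y,A+y}\big(b\pm(c+\frac B2)\big)}.
\end{align*}
Equating the two expressions and using \eqref{R1}--\eqref{R3} gives \eqref{sumeq}.
\end{proof}

By \eqref{Z} and \eqref{W}, the ratio $W/(Z_h(U)Z_{-h}(V))$ equals $\frac{\Hf(u)\Hf(d)}{\Hf(u+y)\Hf(d+y)}$ times the second line of \eqref{maineq}. Since $b-a=y+z+\frac{A+B}2$, equation \eqref{R1} gives
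\[
R_{y,A+B+y}(b-a)=\frac{\Hf(z)\Hf(A+B+2y+z)}{\Hf(y+z)\Hf(A+B+y+z)}.
\]
Substituting this into \eqref{sumeq}, and applying \eqref{R1} to $R_{y,B+y}(A+y+\frac B2)$, proves Theorem \ref{main}.\qed

\begin{rmk}\label{rescale}
Lemmas \ref{semi} and \ref{sum} remain true if every factor $\br{x,e}$ in the denominators of \eqref{wt}, \eqref{Z}, \eqref{Sig} and \eqref{sumeq} is multiplied by $\kappa\rho^e$, for constants $\kappa$ and $\rho$. (For $S^-$ we write these factors with $e=h-\frac32,h-\frac52,\dots$.) Indeed, each term on either side of the formula for $\M(S^+(X))$ has $n(n-1)$ such factors, and the mean of their $e$'s is $h+\frac{n+1}2$. In Lemma \ref{sum} the number is $y(A+B+2y)$ and the mean is $c$.
\end{rmk}

\section{Hexagon with three ferns}\label{pf2}

We prove Theorem \ref{three} by splitting $\Sigma$ into two sums of the type in Lemma \ref{sum}. A Selberg-type sum and a quadratic change of base also underlie Rosengren's treatment of a triangular hole \cite{Ros}. We use the classical identities \cite[Chapter 21]{WW}
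\begin{equation}\label{jac}
\theta_1(s-s')\theta_2(s+s')=\{s\}\{s'\}^*-\{s'\}\{s\}^*,\qquad \theta_1(2s)=2\{s\}\{s\}^*.
\end{equation}
We also use that $\{x\}$ and $\{x\}^*$ are constant multiples of $\vartheta_1(2\lambda x|2\tau)$ and $\vartheta_4(2\lambda x|2\tau)$.

Take $[x]=\theta_1(x)$, shift $\lambda x$ by $\frac\pi4$, and shift $\lambda h$ by $\frac\pi4+\frac{\pi\tau}2$. Then $[2x]$ becomes $\theta_2(2x)$ and $\Delta$ becomes $\Delta^\circ$. Each $\br{x,e}$ in a denominator becomes $\kappa\rho^e\br{x,e}^\circ$. By Remark \ref{rescale} and \eqref{W}--\eqref{Sig}, it remains to show that $\Sigma=\Theta_1\Theta_{-1}$. Both $U\cup V$ and $\mathcal E$ are symmetric about $0$, so
\[
\Sigma=\sum_S\Delta^\circ(S)^2\prod_{s\in S}\theta_2(2s)\,\omega(s),\qquad\text{where}\quad\omega(s)=\frac{\prod_{x\in U\cup V}\{|s-x|\}}{\prod_{e\in\mathcal E}\{s-e\}^*}
\]
is an even function of $s$.

Let $\zeta(s)=\{s\}/\{s\}^*$, which is odd. By \eqref{jac} and the Cauchy--Binet formula, $\Sigma$ is the $y\times y$ Hankel determinant of the moments
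\[
\sum_{s\in G}\zeta(s)^k\,\theta_2(2s)\,\omega(s)\,(\{s\}^*)^{2y-2}.
\]
The odd moments vanish. So the determinant splits into a block of size $\lceil y/2\rceil$ and a block of size $\lfloor y/2\rfloor$. We label them $\eps=-1$ and $\eps=1$, so that block $\eps$ has size $j$. By \eqref{jac},
\[
\zeta(s)^2-\zeta(s')^2=\frac{\{s+s'\}\{s-s'\}}{(\{s\}^*\{s'\}^*)^2},\qquad 2\theta_2(2s)=\frac{\{2s\}}{\{s\}\{s\}^*}.
\]
Applying Cauchy--Binet to each block gives $\Sigma=\Sigma_1\Sigma_{-1}$, where
\[
\Sigma_\eps=\sum_{S}\ \prod_{s<s'}\big(\{s'+s\}\{s'-s\}\big)^2\prod_{s\in S}\frac{\{2s\}\{s\}^\eps}{(\{s\}^*)^{\nu}}\,\omega(s)
\]
and $S$ runs over the $j$-subsets of the right half of $G$. We claim that $\Sigma_\eps=\Theta_\eps$.

Suppose first that $C$ is odd. The contribution of the middle fern to $\omega$, times $\{s\}^\eps$, is $\prod\{s+x\}\{s-x\}$ over the $A'=\frac{C+\eps}2$ integers $x$ between $-\frac\eps2$ and $\frac C2$. Likewise the denominator of $\omega$, times $(\{s\}^*)^\nu$, is $\prod\{s+e\}^*\{s-e\}^*$ over the $A'+A+2j$ integers $e$ between $-\frac\nu2$ and $A+y+\frac C2$.

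Thus $\Sigma_\eps$ is the sum \eqref{Sig} for the bracket $\{x\}$, with $(A,B,y)$ replaced by $(A',A,j)$ and
\[
a=\tfrac{C-\eps}4,\qquad b=m,\qquad c=\tfrac12(A'+A+2j-\nu),
\]
except that the factors in the denominator are starred. Starring them amounts to shifting $c$ by a half-period and rescaling as in Remark \ref{rescale}. So Lemma \ref{sum} applies, with $R^*$ in the factors that contain $c$. Using \eqref{R4} on the two products with arguments $b\pm a$ and $b\pm c$, we obtain $\Theta_\eps$.

To pass to even $C$, fix $A,N,y$ and divide the claim by $\Theta_\eps$. Each product whose length depends on $C$ has consecutive arguments, running from a constant to $C$ plus a constant. Each term on either side contains $j$ starred and $j$ unstarred products of this kind, so they cancel up to a fixed number of factors. The claim becomes $\sum_ST_S(C)=1$, where $T_S$ is a fixed quotient of factors $\{x\}$ and $\{x\}^*$ with arguments of the form $r$, $r+\frac C2$ or $r+C$.

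Let $Q_S(C)$ be the sum of the squares of the arguments in the numerator of $T_S$, minus the same sum for the denominator. Our proof for odd $C$ is valid when $\{x\}$ and $\{x\}^*$ are both multiplied by $e^{\gamma x^2}$. So $\sum_ST_S(C)e^{\gamma Q_S(C)}=1$ for all $\gamma$ and all odd $C$. Group the terms according to the polynomial $Q_S$. For large odd $C$, the group with $Q_S=0$ must sum to $1$, and every other group must sum to $0$.

Under translation of $C$ by a suitable lattice, $T_S$ acquires a multiplier that depends only on $Q_S$ and is trivial when $Q_S=0$. So each grouped identity, after division by one of its terms, says that an elliptic function of $C$ vanishes. It does so at infinitely many points that are distinct modulo the lattice, since $\lambda$ is generic. Hence it vanishes identically, and Theorem \ref{three} follows.\qed

\section{Proof of Theorem \ref{converse}}\label{pf3}

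Clearly (a) implies (b). To see that (c) implies (a), fix $I,u,d,y$. We may assume $u,d\ge1$, since otherwise $G$ determines $U$. For an elliptic weight, Lemma \ref{semi} shows that each single term of \eqref{cut} factors with the same function $g$. So if $x$ and $x'$ lie outside a common gap $G$, then $g(x)/g(x')$ is a quotient of products of counts of dented semihexagons. Such pairs connect all positions that can lie outside $G$. Along a sequence with nondegenerate limit, the normalized functions $g$ therefore converge to nonzero limits at these positions, and we can pass to the limit in \eqref{ratio}.

Now assume (b). By a gauge transformation, performed strip by strip, we make all tilted weights equal to $1$. Multiplying each $w_k$ by a constant is a gauge transformation that preserves this normalization.

On $\ell_k$, let $\V_n^k$ be the span of the functions $f_0^k,\dots,f_{n-1}^k$ of Lemma \ref{det}. Then $\delta\V^k_{n+1}=w_{k+1}\V_n^{k+1}$. By nondegeneracy, an element of $\V_n^k$ is determined by its values at any $n$ positions, and these values are arbitrary. For a divisor $\mathcal D$ on $\PP$, let $\mathcal L(\mathcal D)$ be the space of rational functions with poles bounded by $\mathcal D$.

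\begin{lem}\label{line}
On each line there are an injective map $s\mapsto\xi_s\in\PP$ and points $\alpha_1,\alpha_2,\ldots\in\PP$ outside its image such that $\V_{n+1}=\mathcal L(\alpha_1+\dots+\alpha_n)\circ\xi$ for all $n$.
\end{lem}

\begin{proof}
Write $Z^\pm(X)=\M(S^\pm(X))$, and denote unions by juxtaposition. Let $J=\{x,x',s,s'\}$ consist of four consecutive positions, and set
\[
\chi^\pm(X)=\frac{Z^\pm(Xxs)\,Z^\pm(Xx's')}{Z^\pm(Xxs')\,Z^\pm(Xx's)}.
\]
Suppose that $U'\sqcup V'\sqcup J$ is an interval $I$. With $G=\{s\}$, the sum \eqref{cut} has one term. Comparing the regions with $U=U'x$ and $U=U'x'$ gives
\[
\frac{g(x)}{g(x')}=\frac{Z^+(U'xs)\,Z^-(V'x'ss')}{Z^+(U'x)\,Z^-(V'x's')}\cdot\frac{Z^+(U'x')\,Z^-(V'xs')}{Z^+(U'x's)\,Z^-(V'xss')}.
\]
The same holds with $s$ and $s'$ interchanged. Equating the two expressions yields $\chi^+(U')=\chi^-(V')$.

If $U'$ is an interval to the left of $J$, take for $V'$ the positions between them. Then $V'\cup J$ is also an interval, so $\chi^+(U')=\chi^-(V')=\chi^+(\emptyset)$.

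Put $\xi=f_1$, which is injective by nondegeneracy, and $\alpha_1=\infty$. Suppose that $\V_n=\mathcal L(\mathcal D)\circ\xi$ with $\deg\mathcal D=n-1$, and let $U'$ be an interval of $n-1$ positions. The elements of $\V_{n+1}$ that vanish on $U'$ have a basis $\varphi,\psi$ with $\varphi\in\V_n$, and $\varphi$ vanishes nowhere else.

By Lemma \ref{det}, $\chi^+(U')$ is a cross-ratio of the values of $\psi/\varphi$ on $J$, and $\chi^+(\emptyset)$ is the same cross-ratio for $\xi$. Hence to the right of $U'$ the function $\psi/\varphi$ is a M\"obius function of $\xi$. Its pole $\alpha_n$ is not a value of $\xi$ there. On this half-line $\V_{n+1}$ therefore agrees with $\mathcal L(\mathcal D+\alpha_n)\circ\xi$. When $U'$ moves to the left, the rational function representing a given element of $\V_{n+1}$ cannot change, because $\xi$ is injective. This completes the induction.
\end{proof}

Fix a line $\ell_0$ with data $\xi_s,\alpha_k$, and denote the data of $\ell_1$ by $\eta_s,\beta_k$. We may change the coordinates $\xi$ and $\eta$ by M\"obius maps. We choose them so that none of the countably many points that occur below is at infinity. Put
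\[
Q_n(\xi)=\prod_{k\le n}(\xi-\alpha_k),\qquad Q'_n(\eta)=\prod_{k\le n}(\eta-\beta_k).
\]

It is known from work of Spiridonov and Zhedanov \cite{SZ} and Magnus (see \cite{Mag}) that divided differences which behave well on rational functions lead to biquadratic curves. The next two lemmas follow that idea. They start from different hypotheses, and they allow repeated poles and singular curves.

\begin{lem}\label{curve}
There is a reduced curve $E\subset\PP\times\PP$ of bidegree $(2,2)$, containing no horizontal or vertical line, that passes through all the points $(\xi_s,\eta_{s\pm1/2})$. If $F(\xi,\eta)=0$ is its equation, then the ideal $(F,Q_n)\cap\C[\eta]$ is generated by $N_n=F(\alpha_1,\eta)Q'_{n-1}(\eta)$.
\end{lem}

\begin{proof}
For $s$ on $\ell_1$, let $F_s(\xi)=(\xi-\xi_{s-1/2})(\xi-\xi_{s+1/2})$. For $f\in\mathcal L(\alpha_1+\dots+\alpha_n)$, the residue theorem gives
\[
\delta(f\circ\xi)(s)=-(\xi_{s+1/2}-\xi_{s-1/2})\sum_{Q_n(\alpha)=0}\operatorname{Res}_{\alpha}\frac{f(\xi)\,d\xi}{F_s(\xi)}.
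\]
As $f$ varies, this sum runs through all linear functionals on $\C[\xi]/(Q_n)$, evaluated at $1/F_s$. The case $n=1$ shows that $w_1(s)$ is proportional to $(\xi_{s+1/2}-\xi_{s-1/2})/F_s(\alpha_1)$. Since $\delta\V^0_{n+1}=w_1\V^1_n$, we conclude:
\begin{equation}\label{span}
\text{the coordinates of }\ \frac{F_s(\alpha_1)}{F_s(\xi)}\in\frac{\C[\xi]}{(Q_n)}\ \text{ span }\ \Big\{s\mapsto\frac{r(\eta_s)}{Q'_{n-1}(\eta_s)}:\deg r<n\Big\}.
\end{equation}

Take $n=3$ and invert in $\C[\xi]/(Q_3)$. This shows that the coefficients of $F_s/F_s(\alpha_1)$ are rational functions of $\eta_s$. So there is a polynomial $F(\xi,\eta)$ of bidegree $(2,e)$, with no factor depending on $\eta$ alone, such that $F(\xi,\eta_s)$ is proportional to $F_s$.

The $F_s$ have no common root, so $F$ has no factor depending on $\xi$ alone. They also do not lie in a pencil, since the common root of $F_s$ and $F_{s+1}$ would then be common to all of them. Hence $e\ge2$.

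A polynomial $N(\eta)$ lies in $(F,Q_n)$ exactly when $N/F$ has polynomial coordinates in $\C(\eta)[\xi]/(Q_n)$. By \eqref{span}, this happens exactly when $N_n$ divides $N$.

Multiplication by $F$ on $\C[\eta][\xi]/(Q_n)$ has determinant $\prod_{k\le n}F(\alpha_k,\eta)$. So $\C[\xi,\eta]/(F,Q_n)$ has dimension $en$. It is a quotient of $\C[\xi,\eta]/(F,N_n)$, which has dimension at most $2\deg N_n=2(e+n-1)$. Taking $n$ large gives $e=2$. Finally, $F$ is not a square, because $F_s$ has distinct roots.
\end{proof}

The map $\xi\mapsto F(\xi,\cdot)$ parametrizes the conic that contains the quadratics $(\eta-\eta_{s-1/2})(\eta-\eta_{s+1/2})$. Lemma \ref{curve} applied to $\ell_1$ gives another parametrization of this conic, by the coordinate on $\ell_2$. That coordinate can therefore be taken to be $\xi$ again. So the curve attached to $\ell_1$ is $E$ with its two coordinates interchanged.

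Let $\iota_\xi$ and $\iota_\eta$ be the involutions of $E$ that preserve $\xi$ and $\eta$ respectively. Put $T=\iota_\eta\iota_\xi$. Both involutions conjugate $T$ to $T^{-1}$. We have $T(\xi_s,\eta_{s-1/2})=(\xi_{s+1},\eta_{s+1/2})$, so $T$ has infinite order.

The horizontal and vertical lines through a singular point of $E$ meet $E$ nowhere else, so $T$ fixes such a point. On the other hand, \emph{no smooth point is periodic}. Indeed, the form $d\xi/F_\eta=-d\eta/F_\xi$ is regular and nonzero on the smooth locus, and each involution changes its sign. If $T^k$ fixed a smooth point, it would be the identity near that point, hence on its component. It would then be the identity on $E$, because $\iota_\xi$ exchanges the components when there are two.

\begin{lem}\label{poles}
There is a point $v_0\in E$ such that $\alpha_k=\xi(T^{k-1}v_0)$ for all $k$.
\end{lem}

\begin{proof}
The polynomial $N_n$ is divisible by $N_{n-1}$ and by $F(\alpha_n,\cdot)$, and it divides $\prod_{k\le n}F(\alpha_k,\cdot)$. Since $\deg N_n=\deg N_{n-1}+1$, for $n\ge2$ the polynomial $F(\alpha_n,\cdot)$ shares a root with an earlier $F(\alpha_k,\cdot)$. So either all $\alpha_k$ lie under one singular point, which we take as $v_0$, or all points of $E$ over the $\alpha_k$ are smooth. Assume the latter. The same then holds for the $\beta_k$, since they are roots of the $N_n$.

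Write $\xi^*$ and $\eta^*$ for pullbacks of divisors to $E$, and identify polynomials with their divisors of zeros. By Lemma \ref{curve}, $\Gamma_n=\eta^*N_n-\xi^*Q_n$ is effective of degree $2$. If $\xi^*\alpha_1=v_0+\iota_\xi v_0$, then $\Gamma_1=Tv_0+T\iota_\xi v_0$. Also
\[
\Gamma_{n+1}=\Gamma_n+\eta^*\beta_n-\xi^*\alpha_{n+1}.
\]
On the smooth locus, a horizontal and a vertical fiber share at most one point, counted with multiplicity. So either $\Gamma_n=\xi^*\alpha_{n+1}$, or there is a point $v$ of $\Gamma_n$ with
\begin{equation}\label{step}
\alpha_{n+1}=\xi(v),\qquad\beta_n=\eta(Tv),\qquad\Gamma_{n+1}=\Gamma_n-v+Tv.
\end{equation}
By induction, $\Gamma_n=T^iv_0+T^j\iota_\xi v_0$ with $i+j=n+1$. The first alternative would give $T^iv_0=T^{-j}v_0$, which is impossible. So \eqref{step} always holds; we call it step $n$.

Write $v_j=T^jv_0$, and choose $v_0$ in its fiber so that step $1$ uses $v=v_1$. The other point of $\Gamma_1$ is $v'=\iota_\eta v_0$. If step $n$ uses $v_n$ for every $n$, the lemma holds. Otherwise we say that the line \emph{turns} at the first step $n\ge2$ where this fails. That step uses $v'\ne v_n$, and $Tv'=\iota_\eta v_{-1}$. Therefore
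\[
\beta_k=\eta(v_{k+1})\quad(k<n),\qquad\beta_n=\eta(v_{-1}).
\]
Moreover $\beta_n\neq\eta(v_{n+1})$. Otherwise $v_{n+1}=\iota_\eta v_{-1}=Tv'$, and so $v_n=v'$.

Suppose that some line turns, and choose $\ell_0$ among all such lines with $n$ minimal. Then $\ell_1$ does not turn before step $n$. So $\beta_1,\dots,\beta_n$ are the values of $\eta$ at consecutive points of a $T$-orbit. Such a sequence is determined by its first two terms. If $n\ge3$, this gives $\beta_n=\eta(v_{n+1})$, a contradiction.

If $n=2$, then $\beta_2$ is $\eta(v_1)$ or $\eta(v_3)$, and we have excluded the second value. So $\eta(v_{-1})=\eta(v_1)$, which gives $\iota_\eta v_0=v_0$. Thus a turn at step $2$ forces $\iota_\eta$ to fix a point over $\alpha_1$.

We now have $\iota_\eta v_j=v_{-j}$ and $\iota_\xi v_j=v_{-j-1}$. In particular $\iota_\xi$ fixes neither of the points $v_{\pm2}$ over $\beta_1$. By the previous paragraph applied to $\ell_1$, that line does not turn at step $2$. So $\beta_1=\eta(v_2)$ and $\beta_2=\eta(v_1)$ are followed by $\beta_3=\eta(v_0)$. But $\Gamma_3=v_1+v_2$, so \eqref{step} gives $\beta_3\in\{\eta(v_2),\eta(v_3)\}$. This is impossible, because the values $\eta(v_j)$ with $j\ge0$ are distinct.
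\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Take any finite set of lozenges and a line $\ell_0$ below it. Let $t_k(i)$ be the weight of the unique tiling of $S^+(\{i,\dots,i+k-1\})$. Then for $k\ge1$
\begin{equation}\label{recover}
w_k\big(i+\tfrac k2\big)=\frac{t_{k+1}(i)\,t_{k-1}(i+1)}{t_k(i)\,t_k(i+1)}.
\end{equation}
By Lemmas \ref{det} and \ref{line}, there are constants $c_n$ such that for $|X|=n$
\begin{equation}\label{vdm}
\M(S^+(X))=c_n\prod_{x<x'}(\xi_{x'}-\xi_x)\Big/\prod_{x\in X}Q_{n-1}(\xi_x).
\end{equation}
So up to one constant for each line, the weights on our finite set are continuous functions of finitely many $\xi_s$ and $\alpha_k$. These are the values of $\xi$ along the $T$-orbits of two points of $E$. They depend continuously on $F$ and on the two points, since the involutions are given by Vieta's formulas.

After an arbitrarily small perturbation, $E$ is smooth. Then $E\cong\C/\Lambda$, with $\iota_\xi$ acting as $-1$ and $\xi$ a M\"obius function of $\wp$. The map $T$ is a nontrivial translation, and we rescale so that it is translation by $1$. A further small perturbation makes $\Lambda$ and the two points generic.

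Now $\xi_s=\xi(x_0+s)$ for some $x_0$, and $\alpha_k=\xi(v_0+k-1)$. By the proof of Lemma \ref{semi}, these are the data of the elliptic weight that has abscissas $x_0+s$ on $\ell_0$ and $h+\frac32=v_0$. By \eqref{recover} and \eqref{vdm}, a gauge transform of this weight is arbitrarily close to the given weight on the finite set.
\end{proof}

\begin{proof}[Proof of the last assertion]
Suppose that the weight is positive and factors with $g=1$. The mirror image of Lemma \ref{line} describes $S^-$, with poles $\alpha_k^-$. We may use the same $\xi$, because $\chi^+(\emptyset)=\chi^-(\emptyset)$ for every $J$. By \eqref{vdm}, for $y=1$ and $z=0$ the ratio \eqref{ratio} is a function of $G$ times
\[
\prod_{x\in U}(\xi_x-\alpha_u)^{-1}\prod_{x\in V}(\xi_x-\alpha_d^-)^{-1}.
\]
This is independent of $U$ only if $\alpha_u=\alpha^-_d$. Since $u,d\ge1$ are arbitrary, all $\alpha_k$ are equal. So $v_0$ is periodic, and hence singular.

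Move $v_0$ to $(\infty,\infty)$. Then $F$ has total degree $2$ and contains both $\xi^2$ and $\eta^2$. Vieta's formulas give $\xi_{s-1}+\xi_{s+1}=\kappa\xi_s+\kappa'$ for some constants $\kappa,\kappa'$. With all poles at infinity, \eqref{recover} shows that $w_k(i+\frac k2)$ is proportional to $\xi_{i+k}-\xi_i$.

In particular $w_1(s-1)+w_1(s+1)=\kappa w_1(s)$. The positive two-sided solutions of such a recurrence are the functions $\mu q^s+\mu'q^{-s}$ with $q>0$ and $\mu,\mu'\ge0$. Each $w_k$ is proportional to a sum of $k$ consecutive values of $w_1$, hence to the same function of the abscissa. Since $\ell_0$ was arbitrary, the weight has the stated form. Conversely, these weights factor with $g=1$ by Remark \ref{special} and continuity.
\end{proof}

\section{The conjecture on two slits}\label{slits}

This section is unweighted and uses the notation of \cite[Section 10]{CL}. Consider the region $P_{x,y,z,t}$ with $x+y=y+t=z=N$, whose ferns have $m$ and $n$ lobes of size $1$. Here $m$ and $n$ are even, and $m+n=M$. Let $L=N+M/2\to\infty$ with $M/L\to p\in(0,2)$ and $x/L\to h>0$. Then $N/L\to\nu=1-p/2$, and $h\le\nu$ because $y\ge0$.

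Conjecture 1 of \cite{CL} states that for all $p$ and $h$, the number of tilings is asymptotically largest when $m/n\to1$. Put
\[
f(s)=\hf s^2\log s,\qquad\phi(s)=f(s)+f(s+p)-2f(s+\tfrac p2).
\]

\begin{thm}\label{slit}
The equation $\phi(h_*)+\phi(2\nu)=2\phi(\nu)$ has a unique solution $h_*\in(0,\nu)$. If $h>h_*$, the maximizing ferns satisfy $m/n\to1$. If $h<h_*$, they satisfy $\min(m,n)/M\to0$, and the maximum exceeds the count for $m/n\to1$ by a factor of at least $e^{cL^2}$ for some $c>0$.
\end{thm}

For example, $h_*\approx0.178$ when $p=1$, and $h_*\to\frac12$ as $p\to0$. The conjecture thus fails for every $p$ when the ferns are low enough.

\begin{proof}
Let $\mu=m/L$. By the unweighted formula \cite[Theorem 3.1]{CL}, the count depends on $m$ only through
\[
\frac{\Hf(m+N)\Hf(n+N)}{\Hf(m+x)\Hf(n+x)}\,\Delta(U)\Delta(V),
\]
where $\Hf$ is now the ordinary hyperfactorial and $\Delta$ the ordinary Vandermonde product.

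Suppose that a set $X$, scaled by $1/L$, has a piecewise constant density with jumps $c_i$ at points $s_i$. Integrating the logarithm shows that
\[
L^{-2}\log\Delta(X)=-\sum_{i<j}c_ic_jf(s_j-s_i)+o(1),
\]
apart from terms that depend only on $|X|$ and $L$. Put $\gamma=2\nu-h$. The set $U$ has jumps $\frac12,-\frac12,\frac12,-\frac12$ at $0,\mu,\mu+\gamma,p+\gamma$. The set $V$ has jumps $1,-\frac12,-\frac12,\frac12,\frac12,-1$ at $-h,0,\mu,\mu+\gamma,p+\gamma,p+\gamma+h$.

Add the contribution of the hyperfactorials. Up to terms independent of $m$ and a uniform $o(1)$, the logarithm of the count divided by $L^2$ is
\[
\Phi(\mu)=\psi(\mu)+\psi(p-\mu),\qquad\psi(\mu)=f(\mu+\nu)-\hf f(\mu+h)-\hf f(\mu+2\nu).
\]
With $\Pi=\mu(p-\mu)$ and $k(s)=s(s+p)$, we have
\[
\Phi''(\mu)=\frac12\log\frac{(\Pi+k(\nu))^2}{(\Pi+k(h))(\Pi+k(2\nu))}.
\]
The numerator minus the denominator is linear in $\Pi$, with slope $-2\nu^2-k(h)<0$. So on $[0,\frac p2]$ the sign of $\Phi''$ changes at most once, from positive to negative. Since $\Phi'(\frac p2)=0$, the sign of $\Phi'$ changes at most once there, from negative to positive. Hence $\Phi$ can attain its maximum only at $0$, $\frac p2$ or $p$.

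Finally,
\[
\Phi(\tfrac p2)-\Phi(0)=\hf\phi(h)+\hf\phi(2\nu)-\phi(\nu),\qquad
\phi(s)=\int_0^{p/2}\!\!\int_0^{p/2}\big(\log(s+r+r')+\tfrac32\big)\,dr\,dr'.
\]
The function $\phi$ is strictly increasing and strictly concave. So $\Phi(\frac p2)-\Phi(0)$ increases with $h$, is negative at $h=0$, and is positive at $h=\nu$. The theorem follows.
\end{proof}

\section{Some further open problems}

Theorem \ref{three} treats only an exactly centered middle fern.

\begin{op}
Find elliptic versions of the formulas for off-central holes in \cite{Ros,LaiOff}.
\end{op}

The ratio \eqref{ratio} requires nondegeneracy, but one can clear its denominator.

\begin{op}
Classify the weights that satisfy the resulting identities when some dented semihexagons have weighted count zero.
\end{op}

\end{document}
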